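\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\BN}{\mathbb N}
\newcommand{\CK}{\mathcal K}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\widetilde}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Realizing homotopy groups]{On the realization of homotopy groups by closed manifolds and finite CW-complexes}
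\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which abelian groups occur as higher homotopy groups of closed manifolds and finite CW-complexes: $A_2,\dots,A_n$ are the groups $\pi_2,\dots,\pi_n$ of a closed manifold if and only if each of them is recursively presented. This is the counterpart of Serre's finiteness theorem for spaces that need not be simply connected. We also construct a closed manifold which is not aspherical and whose higher homotopy groups are all rational vector spaces, so the torsion theorem of McGibbon and Neisendorfer does not extend to such spaces. Finally we prove that a countable group $G$ of finite cohomological dimension is of type FP whenever $H^*(G,\BZ G)$ is countable. This answers a question of Su and Wu.
\end{abstract}

\maketitle

\section*{Introduction}

Which groups can be homotopy groups of a closed manifold, or of a finite CW-complex? For simply connected spaces the answer has been known since Serre \cite{Se53}. The groups are finitely generated, and any finite list of finitely generated abelian groups is realized by a skeleton of a product of Eilenberg--MacLane spaces. With an infinite fundamental group, finite generation fails already for $S^1\vee S^2$. Damian \cite{Da09} found polycyclic fundamental groups which force it to fail, and Su and Wu \cite{SW} extended this to much larger classes of groups $G$ by means of $H^*(G,\BZ G)$. These results do not say what the homotopy groups can be once finite generation is lost.

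In this paper we answer that question. All spaces are connected. An abelian group is \emph{recursively presented} if it is isomorphic to the quotient of $\bigoplus_{\BN}\BZ$ by a recursively enumerable (r.e.) subgroup.

\begin{thmA}
Let $n\ge 2$ and let $A_2,\dots,A_n$ be abelian groups. The following are equivalent.
\begin{enumerate}
\item Every $A_i$ is recursively presented.
\item There is a finite CW-complex $X$ with $\pi_i(X)\cong A_i$ for $2\le i\le n$.
\item In every dimension $d\ge 2n+2$ there is a closed smooth manifold $M$ with $\pi_i(M)\cong A_i$ for $2\le i\le n$.
\end{enumerate}
\end{thmA}

\begin{example}
There is a closed $10$-manifold with $\pi_2=\BQ$, $\pi_3=0$ and $\pi_4=\BQ/\BZ$. For a set $S$ of primes, $\BZ[S^{-1}]$ is a higher homotopy group of a closed manifold exactly when $S$ is r.e.
\end{example}

\begin{rem}
The fundamental group cannot be prescribed as well. If $X$ is finite and $\pi_1(X)$ is of type $F_3$, then $\pi_2(X)$ is a finitely generated module, which $\BQ$ never is over a finitely generated group. So $\pi_2(X)=\BQ$ forces $\pi_1(X)$ not to be of type $F_3$.
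\end{rem}

Theorem A is deduced from a statement about all degrees at once. A sequence of groups is \emph{uniformly} recursively presented if one algorithm lists the relations of all of them.

\begin{thmB}
For every uniformly recursively presented sequence $(A_i)_{i\ge2}$ of abelian groups there is a CW-complex with finitely many cells in each dimension whose universal cover has the weak homotopy type of $\prod_i K(A_i,i)$.
\end{thmB}

\begin{rem}
The closest earlier results that we know are in group theory. Baumslag, Dyer and Miller \cite{BDM} realized recursively presented abelian groups as homology groups of finitely presented groups, and Ould Houcine \cite{OH} realized them as centres. Recently Higman's embedding theorem \cite{Hi61} was extended to type $F_n$ by Bartholdi and Mikhailov \cite{BM} and to type $F_\infty$ by OpenAI \cite{OAI}. The use of complexes of groups and ascending HNN extensions in Section \ref{sec:criterion} is modelled on that work. We reprove the embedding theorem there, with no claim of novelty, because we need it in a functorial form.

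Theorem B is not a formal consequence of an embedding theorem. Our complex is the homotopy fiber of a map $K(G,1)\to\prod_i K(A_i,i+1)$, and in general $G$ cannot be of type $F_\infty$. Its failure of finiteness has to cancel that of the $A_i$ exactly, in every degree.
\end{rem}

A second general fact about simply connected finite complexes was conjectured by Serre and proved by McGibbon and Neisendorfer \cite{MN}: unless the complex is contractible, infinitely many of its homotopy groups contain torsion. This concerns infinitely many degrees, so Theorem A says nothing about it. It turns out to fail completely, even when the fundamental group is a Poincar\'e duality group.

\begin{thmC}
There is a closed smooth manifold $M$ which is not aspherical and such that $\pi_i(M)$ is a $\BQ$-vector space for every $i\ge2$. One can arrange that $\pi_1(M)$ is the fundamental group of a closed aspherical manifold.
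\end{thmC}

Our last result returns to finitely generated homotopy groups. Its second part answers \cite[Question I]{SW}, which Su and Wu settled for groups of type F \cite[Theorem E]{SW}.

\begin{thmD}
Let $G$ be a countable group of finite cohomological dimension.
\begin{enumerate}
\item $G$ is of type FP if and only if every $H^i(G,\BZ G)$ is countable.
\item If $G$ is finitely presented and every $H^i(G,\BZ G)$ is a finitely generated abelian group, then $G$ is a Poincar\'e duality group, and $G=\pi_1(M)$ for a closed manifold $M$ whose homotopy groups are all finitely generated.
\end{enumerate}
\end{thmD}

Theorems A and B occupy Sections \ref{sec:basic}--\ref{sec:general}. Theorems C and D are proved in Sections \ref{sec:rational} and \ref{sec:fg}, each of which can be read on its own.

\section{Definitions and preliminary results}\label{sec:basic}

This section sets up an obstruction to finiteness and two tools for building aspherical spaces. Spaces are pointed, and simplicial sets are identified with their realizations. We often use that a graph of aspherical spaces with $\pi_1$-injective edge maps is aspherical, and that its vertex spaces are $\pi_1$-injective.

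Direct systems of abelian groups are regarded as objects of the abelian category of ind-abelian groups. Thus a system is zero if each term maps trivially to some later term, and two morphisms are equal if they agree on each term after passing far enough along the target. An endomorphism which is nilpotent on an invariant subobject and on the quotient is nilpotent.

\begin{defn}
Let $Z$ be a CW-complex with finitely generated fundamental group $G$. Let $K$ range over the finite connected pointed subcomplexes for which $\pi_1(K)\to G$ is onto. The preimage $\wt K$ of $K$ in the universal cover $\wt Z$ is then connected. Put
$$O_n(Z)=\{H_n(\wt Z,\wt K)\}_K .$$
We call $Z$ \textbf{homologically finite} if $O_n(Z)=0$ for all $n$.
\end{defn}

The terms of $O_n(Z)$ are $G$-modules. A pointed map $f$ induces a morphism $f_*$ with $f_*(gx)=f(g)f_*(x)$, which depends only on the pointed homotopy class of $f$. For $Z=BG$, homological finiteness is Brown's criterion for type $FP_\infty$ \cite{Br87}.

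\begin{lem}\label{lem:hf}
\begin{enumerate}
\item A product of two homologically finite spaces is homologically finite.
\item So is the double mapping cylinder of $\pi_1$-injective maps $Z_1\leftarrow Z_0\to Z_2$ between homologically finite spaces.
\item If $Z$ is homologically finite and $\pi_1(Z)$ is finitely presented, then $Z$ is homotopy equivalent to a CW-complex with finite skeleta.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply the K\"unneth theorem to the triple $\wt K\times\wt K'\subset\wt K\times\wt Z'\subset\wt Z\times\wt Z'$. For (b), double mapping cylinders of finite subcomplexes are cofinal, and the other terms of the Mayer--Vietoris sequence are induced from the systems $O_*(Z_j)$.

For (c) we follow Wall \cite{Wa65}. Start with a finite complex $K$ and a map $K\to Z$ which is an isomorphism on $\pi_1$. Suppose that this map is $(n-1)$-connected, $n\ge2$. Up to homotopy, $Z$ is then obtained from $K$ by attaching cells of dimension $\ge n$. Since $O_n(Z)=0$, there is a finite $K'\supset K$ such that $H_n(\wt K',\wt K)\to H_n(\wt Z,\wt K)=\pi_n(Z,K)$ is onto. The source is generated as a module by the $n$-cells of $K'\setminus K$. Hence attaching finitely many $n$-cells to $K$ makes the map $n$-connected, and we continue by induction.
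\end{proof}

\begin{defn}
A simplicial set is \textbf{enumerable} if its simplices are given as an r.e.\ set of names modulo an r.e.\ equivalence relation, with dimensions, faces and degeneracies computable on names. Maps between enumerable simplicial sets are required to be computable on names.
\end{defn}

Nerves of recursively presented groups and groupoids are enumerable. The class is closed, effectively, under finite limits, colimits of r.e.\ diagrams, and spaces of maps out of finite simplicial sets. The fundamental groupoid and the fundamental group of an enumerable simplicial set are recursively presented, with the names of edge paths and edge loops as generators.

Throughout, $W$ is a wedge of three circles and $F=\pi_1(W)=\langle a,b,t\rangle$. Put $c_j=b^jab^{-j}$. For a group $P$ with a generating family $(x_j)_{j\in J}$, where $J\subset\BN$, let
$$E(P)=\langle P*F\mid tc_jt^{-1}=x_jc_j,\ j\in J\rangle .$$
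If the $x_j$ are loops generating $P=\pi_1(X)$, let $E(X)$ be $X\vee W$ with the corresponding $2$-cells attached. This is the construction of Higman, Neumann and Neumann \cite{HNN}.

\begin{lem}\label{lem:E}
The map $F\to E(P)$ is onto and $P\to E(P)$ is injective. If $X$ is aspherical, so is $E(X)$.
\end{lem}

\begin{proof}
The relations express each $x_j$ in terms of $a,b,t$. Both $(c_j)$ and $(x_jc_j)$ freely generate free subgroups of $P*\langle a,b\rangle$, as one sees by killing $P$. So $E(X)$ is a graph of spaces with vertex space $X\vee S^1\vee S^1$ and a $\pi_1$-injective wedge of circles as edge space.
\end{proof}

The second tool is a form of the Kan--Thurston theorem \cite{KT}.

\begin{lem}\label{lem:test}
There is an r.e.\ list of pairs $(L',L)$ of finite aspherical simplicial sets, with $L'$ acyclic and $L\subset L'$ injective on $\pi_1$, such that every reduced homology class of every connected simplicial set $Z$ comes from a simplicial map $L\to Z$ for some pair in the list.
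\end{lem}

\begin{proof}
Take the iterated barycentric subdivisions of all pairs consisting of a finite acyclic non-positively curved cube complex and a connected locally convex subcomplex. These conditions are decidable. Leary \cite[Theorem A]{Le13} assigns to each finite simplicial complex $P$ a finite non-positively curved cube complex $T_P$ with a homology equivalence $T_P\to P$, in such a way that subcomplexes give locally convex subcomplexes. A homology class of $Z$ is carried by a map from a finite connected $P$. Now use the pair $(T_{\operatorname{Cone}(P)},T_P)$ and simplicial approximation.
\end{proof}

\section{A finiteness criterion}\label{sec:criterion}

Here we give two conditions under which a mapping torus is homologically finite. Let $Z$ be a CW-complex with finitely generated fundamental group $G$, and let $\psi:Z\to Z$ be a pointed cellular map. We write $\Delta:Z\to Z^k$ for the diagonal and $i_1,\dots,i_k$ for the inclusions of the factors. The first lemma adapts the K\"unneth argument used for mitotic groups in \cite{BDH}.

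\begin{lem}\label{lem:add}
If $\psi_*$ is nilpotent on $O_q(Z)$ for all $q<n$, then there is $m$ such that, for every $k$,
$$(\Delta\psi^m)_*=\sum_{j=1}^k(i_j\psi^m)_*:O_n(Z)\longrightarrow O_n(Z^k).$$
\end{lem}

\begin{proof}
Since $\Delta_k=(1\times\Delta_{k-1})\Delta_2$, we may take $k=2$. The subcomplexes $K\times K$ are cofinal. Therefore
$$O_n(Z^2)=i_{1*}O_n(Z)\oplus i_{2*}O_n(Z)\oplus C,\qquad C=\{H_n(\wt Z\wedge\wt Z,\wt K\wedge\wt K)\}_K,$$
and $C$ is the common kernel of the two projections. It lies in an exact sequence between the reduced homology of $\wt K\wedge(\wt Z/\wt K)$ and that of $(\wt Z/\wt K)\wedge\wt Z$, both in degree $n$. As $\wt K$ and $\wt Z$ are connected, the K\"unneth theorem builds these groups from tensor and torsion products having a factor $H_q(\wt Z,\wt K)$ with $q<n$. Hence $(\psi\times\psi)_*^m=0$ on $C$ for some $m$. Finally, $\Delta_*-i_{1*}-i_{2*}$ takes values in $C$ and intertwines $\psi_*$ with $(\psi\times\psi)_*$.
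\end{proof}

Let $\Theta$ be the incidence graph of the projective plane over $\BF_3$ with one point removed. It is bipartite with parts of sizes $12$ and $13$, it has girth $6$, and all valences are at least $3$. For a group $H$, let $\CK(H)$ be generated by copies $H_p$ of $H$, one for each edge $p$ of $\Theta$, subject to two kinds of relations. Copies belonging to distinct edges with a common vertex commute, and for each $h\in H$ the element
$$\kappa(h)=\prod_{p\ni v}h_p$$
does not depend on the vertex $v$. It is enough to impose these relations on generators of $H$. Counting with unequal parts, as we do below, goes back to Greechie's lattices without states \cite{Gre}.

\begin{lem}\label{lem:K}
The homomorphism $\kappa:H\to\CK(H)$ is injective.
\end{lem}

\begin{proof}
The group $\CK(H)$ is the colimit of a simple complex of groups on the cone over the barycentric subdivision of $\Theta$. A vertex $v$ carries $H^v=\prod_{p\ni v}H_p$. The midpoint of $p$ carries $D_p\cong H\times H$, embedded in $H^v$ as the tuples which are constant away from $p$. The cone point carries the diagonal copy of $H$.

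Make each triangle Euclidean, with angles $\pi/6$ at the cone point, $\pi/2$ at $p$ and $\pi/3$ at $v$. In the local developments, the link of the cone point is the subdivision of $\Theta$, of girth $12$. The link of $p$ is a complete bipartite graph. The link of $v$ is the incidence graph of the cosets of $H$ and of the $D_p$ in $H^v$. It has girth at least $6$, because $D_p\cap D_q=H$ for $p\neq q$ when $v$ has valence at least $3$. So the complex of groups is non-positively curved, and its local groups inject into the colimit \cite[II.12.28]{BH}.
\end{proof}

\begin{thm}\label{thm:tech}
Suppose that $\psi$ is injective on $\pi_1$ and that one of the following holds.
\begin{enumerate}
\item $Z=BG$, and the endomorphism $\psi$ of $G$ factors through $\kappa:G\to\CK(G)$.
\item $\psi$ is zero on $\wt H_*(Z;\BZ)$, and there is a pointed map $\mu:Z\times Z\to Z$ such that $\mu i_1=\psi$ and $(\mu\Delta)_*=0$ on $O_*(Z)$.
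\end{enumerate}
Then $\psi_*$ is nilpotent on every $O_n(Z)$, and the mapping torus of $\psi$ is homologically finite.
\end{thm}

\begin{proof}
We prove nilpotence by induction on $n$, starting from $O_0(Z)=0$. Let $m$ be given by Lemma \ref{lem:add}.

Case (a). Let $\psi_p$ be the composite $G\cong G_p\to\CK(G)\to G$. For each vertex $v$ of $\Theta$, the map $\psi$ factors through the diagonal of $G^v$, so
$$\psi_*^{m+1}=\sum_{p\ni v}(\psi_p\psi^m)_*\quad\text{on }O_n(Z).$$
Summing over either part of $\Theta$ counts every edge once. Hence $12\,\psi_*^{m+1}=13\,\psi_*^{m+1}$, and $\psi_*^{m+1}=0$.

Case (b). Composing the equation of Lemma \ref{lem:add} with $\mu_*$ gives $\psi_*^{m+1}=-(\mu i_2\psi^m)_*$ on $O_n(Z)$. Since $\wt K$ is connected, $G\times1$ acts trivially on the image of $i_{2*}$. Therefore $\psi(G)=\mu(G\times 1)$ acts trivially on the image of $\psi_*^{m+1}$. It follows that $\psi_*^{m+1}$ factors through the system of coinvariants $O_n(Z)_G$, and it suffices to show that $\psi_*$ is nilpotent on that system. Consider the spectral sequence
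$$E^2_{p,q}=H_p\bigl(G,H_q(\wt Z,\wt K)\bigr)\Longrightarrow H_{p+q}(Z,K).$$
The kernel of $E^2_{0,n}\to H_n(Z,K)$ has a finite filtration by subquotients of terms with $q<n$. On these, $\psi_*$ is nilpotent by induction. The kernel of $H_{n-1}(K)\to H_{n-1}(Z)$ is finitely generated, so it dies in a larger finite subcomplex. Thus the system $\{H_n(Z,K)\}$ is a quotient of the constant system $\wt H_n(Z)$, on which $\psi_*=0$. This completes the induction.

Let $T$ be the mapping torus, so that $\Gamma=\pi_1(T)=\langle G,s\mid sgs^{-1}=\psi(g)\rangle$ contains $G$. The subcomplexes $K'\cup(K\times[0,1])$ with $K\cup\psi(K)\subset K'$ are cofinal in $T$. They give an exact sequence
$$\cdots\to\BZ\Gamma\otimes_GO_n(Z)\xrightarrow{\ 1-\sigma\ }\BZ\Gamma\otimes_GO_n(Z)\to O_n(T)\to\cdots,$$
where $\sigma(\gamma\otimes x)=\gamma s^{-1}\otimes\psi_*x$. As $\sigma$ is nilpotent in each degree, $1-\sigma$ is an isomorphism and $O_*(T)=0$.
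\end{proof}

\begin{cor}[compare \cite{BM,OAI}]\label{cor:plus}
\begin{enumerate}
\item There is a finitely presented group $U$, with $BU$ homologically finite, which contains every finitely generated recursively presented group.
\item Every quotient $G=F/R$ embeds in a group $G^+=(F*\BZ)/R^+$ with $BG^+$ homologically finite. The embedding is induced by a homomorphism $F\to F*\BZ$ independent of $R$. The assignment $R\mapsto R^+$ preserves inclusions and increasing unions, and an enumeration of $R$ effectively gives one of $R^+$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By Higman \cite{Hi61}, some finitely presented group $P$ contains all finitely generated recursively presented groups, and in particular $\CK(P)$. Let $U$ be the ascending HNN extension along $P\to\CK(P)\subset P$, and apply Lemma \ref{lem:K} and Theorem \ref{thm:tech}(a).

(b) For a normal subgroup $S$ of $F$, the group $G*\CK(F/S)$ is generated by the images of $a,b,t$ in $G$ and in the copies $(F/S)_p$. Number this finite family independently of $R$ and $S$, and put
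$$\phi(S)=\ker\bigl(F\to E(G*\CK(F/S))\bigr).$$
This is the normal closure of a fixed finite set together with the images of $R$ and $S$ under finitely many fixed endomorphisms of $F$. Hence the increasing union $S=\bigcup_r\phi^r(1)$ satisfies $\phi(S)=S$. By Lemma \ref{lem:E}, the group $H=F/S$ then contains $G*\CK(H)$. Let $G^+$ be the ascending HNN extension along $H\to\CK(H)\subset H$. Theorem \ref{thm:tech}(a) applies to it. This endomorphism of $H$ is induced by a fixed endomorphism of $F$, so the remaining claims follow from the description of $\phi$.
\end{proof}

\section{The general case}\label{sec:general}

We now prove Theorems A and B. Fix a uniformly recursively presented sequence $(A_i)_{i\ge2}$ and let
$$B=\prod_{i\ge2}K(A_i,i+1)$$
be the product of the standard simplicial abelian groups. It is enumerable and has a single simplex in each dimension $\le2$. A \emph{space over $B$} is a simplicial set $Y$ with a pointed map $e:Y\to B$. Its homotopy fiber is
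$$Z(Y)=Y\times_BPB,$$
where $PB$ is the simplicial abelian group of paths starting at $0$. The functor $Z$ preserves colimits, and $Z(Y\times L)=Z(Y)\times L$ when $Y\times L$ maps to $B$ through $Y$.

If $Y$ is aspherical, then $\pi_1Z(Y)=\pi_1(Y)$ and the universal cover of $Z(Y)$ is equivalent to $\Omega B\simeq\prod_iK(A_i,i)$. By Lemma \ref{lem:hf}(c), it is therefore enough to find an aspherical $Y$ over $B$ such that $Z(Y)$ is homologically finite and $\pi_1(Y)$ is finitely presented. We achieve these two properties one after the other.

Call an aspherical space $Y$ over $B$ \emph{marked} if it is given a pointed map $W\to Y$ which is onto on $\pi_1$. Then $G=\pi_1(Y)$ has the form $F/R$. Let $Y^+$ be the union, along $BG$, of $BG^+$ and the nerve of the fundamental groupoid of $Y$. This is a $K(G^+,1)$ with a natural map $Y\to Y^+$. Given also an aspherical space $(Y_0,e_0)$ over $B$, put
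$$D(Y)=Y_0\times\bigl((Y\times Y)\cup_YY^+\bigr),$$
where $Y$ is embedded diagonally in $Y\times Y$. Map $D(Y)$ to $B$ by $e_0(y_0)+e(y_1)-e(y_2)$ on $Y_0\times Y\times Y$, and by $e_0$ on $Y_0\times Y^+$. These formulas agree on the diagonal. The space $D(Y)$ is aspherical, and $i(y)=(*,y,*)$ defines a $\pi_1$-injective map $i:Y\to D(Y)$ over $B$.

\begin{prop}\label{prop:fix}
Let $Y_0$ be an enumerable aspherical space over $B$. There are an enumerable marked space $Y$ and a pointed $\pi_1$-injective map $j:D(Y)\to Y$ over $B$ such that $\psi=ji$ induces the zero map on $\wt H_*(Z(Y);\BZ)$.
\end{prop}

\begin{proof}
For any marked $Y$, we first enlarge $D(Y)$ to a space $X(Y)$. Let $(L',L)$ be a pair from Lemma \ref{lem:test} and $f:L\to Z(Y)$ a simplicial map, not necessarily pointed. It consists of a map $\bar f:L\to Y$ and a null-homotopy of $e\bar f$. For every such $(L',L,f)$, make two attachments.
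\begin{itemize}
\item Glue $Y\times L'$ to $D(Y)$ along $Y\times *$ by means of $i$. Map it to $B$ through $Y$.
\item Glue the mapping cylinder of $L\subset L'$ to this copy of $Y\times L'$ along $(\bar f,\mathrm{incl}):L\to Y\times L'$. Map the cylinder to $B$ by the null-homotopy, and send its end $L'$ to $0$.
\end{itemize}
All gluing maps are $\pi_1$-injective; for $(\bar f,\mathrm{incl})$ this is ensured by the second coordinate. So $X(Y)$ is aspherical and $D(Y)\to X(Y)$ is $\pi_1$-injective.

We claim that $i$ induces the zero map $\wt H_*(Z(Y))\to\wt H_*(Z(X(Y)))$. As $L'$ is acyclic, the maps $(f,*)$ and $(f,\mathrm{incl})$ from $L$ to $Z(Y)\times L'$ agree on homology. In $Z(X(Y))$ the second map extends over the mapping cylinder, by shrinking the paths of the null-homotopy, and the mapping cylinder is acyclic. The claim now follows from Lemma \ref{lem:test}.

By Corollary \ref{cor:plus}(b), and because each $L$ is finite, $X$ is a functor on marked spaces which commutes with sequential colimits. It preserves enumerability, effectively. Note that the maps of marked spaces need not be injective on $\pi_1$.

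Next we define marked spaces $Y^0\to Y^1\to\cdots$, starting with $Y^0=W$. Suppose that $Y^0\to\dots\to Y^r$ are given. List the edge loops of $X(Y^r)$ as $x_{r,0},x_{r,1},\dots$, and identify $\BN^2$ with $\BN$ by a fixed computable bijection. Put
$$Y^{r+1}=E(X(Y^r)),$$
formed with the images in $X(Y^r)$ of all the loops $x_{q,l}$ with $q\le r$. The circles and triangulated discs added by $E$ are mapped to $0\in B$. By Lemma \ref{lem:E}, $Y^{r+1}$ is aspherical and is marked by $W$. The map $Y^0\to Y^1$ is the inclusion of $W$. For $r\geq1$, the map $Y^r\to Y^{r+1}$ is induced by $X(Y^{r-1})\to X(Y^r)$.

The colimit $Y$ of this sequence is enumerable, aspherical and marked. Since $X$ commutes with the colimit, $Y=E(X(Y))$, formed with all the loops $x_{q,l}$. Let $j$ be the composite $D(Y)\to X(Y)\to E(X(Y))=Y$. It is $\pi_1$-injective by Lemma \ref{lem:E}, and the claim above gives the statement about homology.
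\end{proof}

\begin{cor}\label{cor:torus}
The mapping torus $T$ of $\psi$ is an enumerable aspherical space over $B$, and $Z(T)$ is homologically finite. Moreover $\psi$ acts nilpotently on every $O_n(Z(Y))$.
\end{cor}

\begin{proof}
The first statement holds because $\psi$ is $\pi_1$-injective and $e\psi=e$. Write $Z=Z(Y)$. Then $Z(T)$ is the mapping torus of the induced self-map $\psi$ of $Z$. Define $\mu:Z\times Z\to Z$ by
$$\mu\bigl((y_1,\gamma_1),(y_2,\gamma_2)\bigr)=\bigl(j(*,y_1,y_2),\,\gamma_1-\gamma_2\bigr).$$
Then $\mu i_1=\psi$. The map $\mu\Delta$ factors as $Z\to Y\to Y^+\to Z$, where the last map is $y\mapsto(j(*,y),0)$. Since $Y^+$ is homologically finite, $(\mu\Delta)_*=0$. So Theorem \ref{thm:tech}(b) applies.
\end{proof}

The group $\pi_1(T)$ is finitely generated but need not be finitely presented. To correct this we run the construction twice.

\begin{proof}[Proof of Theorem B]
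Apply Corollary \ref{cor:torus} with a point in place of $Y_0$, and from now on let $Y_0$ be the resulting mapping torus. Thus $Z(Y_0)$ is homologically finite and $\Gamma_0=\pi_1(Y_0)$ is finitely generated. Apply Proposition \ref{prop:fix} and Corollary \ref{cor:torus} to this $Y_0$, obtaining $Y$, $j$, $\psi$ and $T$. Write $G=\pi_1(Y)=F/R$.

As $Y$ is enumerable, $R$ is r.e. So $G^+$ is recursively presented, and it embeds in the group $U$ of Corollary \ref{cor:plus}. Choose a map $Y^+\to BU$ inducing this embedding. Let $Y'$ be the double mapping cylinder of
$$T\xleftarrow{\ j\ }Y_0\times Y^+\longrightarrow Y_0\times BU,$$
where the last two spaces map to $B$ through $Y_0$. Both maps are $\pi_1$-injective, so $Y'$ is aspherical. The space $Z(Y')$ is the double mapping cylinder of
$$Z(T)\longleftarrow Z(Y_0)\times Y^+\longrightarrow Z(Y_0)\times BU,$$
and it is homologically finite by Lemma \ref{lem:hf}. It remains to show that
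$$\Pi=\pi_1(Y')=\pi_1(T)*_{\Gamma_0\times G^+}(\Gamma_0\times U)$$
is finitely presented.

Let $\alpha,\beta:F\to F$ lift the endomorphisms $g\mapsto j(1,g,1)$ and $g\mapsto j(1,1,g)$ of $G$. Thus $\alpha$ lifts $\psi$. We first find an integer $m$ and the normal closure $R_0$ of a finite subset of $R$ such that
\begin{equation}\label{eq:perfect}
\alpha^m(R)\subset[R,R]\,R_0 .
\end{equation}
Lift $W\subset Y$ to $Z=Z(Y)$ by constant paths. Then $H_2(\wt Z,\wt W)$ maps onto $H_1(\wt W)=R/[R,R]$. Since $\psi$ is nilpotent on $O_2(Z)$, there are $m$ and a finite $K\supset W\cup\psi^m(W)$ such that $\psi^m$ induces the zero map $H_1(\wt W)\to H_1(\wt K)$. In other words, $\psi^m$ sends $R$ into the commutator subgroup of $\ker(\pi_1(K)\to G)$. As $\pi_1(K)$ is finitely presented, $\pi_1(K)\to G$ lifts to some $F/R_0$. After enlarging $R_0$, the composite of this lift with $\psi^m:F\to\pi_1(K)$ is induced by $\alpha^m$. This gives \eqref{eq:perfect}.

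The group $\Pi$ is generated by $F$, a stable letter $s$ and $U$. Apart from $R$, it has finitely many defining relations:
\begin{itemize}
\item $sxs^{-1}=\alpha(x)$ for $x=a,b,t$, and the relations of $U$;
\item the generators of $\Gamma_0$, written as words in $F$, commute with those of $U$;
\item the generators of $G^+$, written as words in $F$, equal their images in $U$.
\end{itemize}
Let $\Pi_0$ be the finitely presented group in which these relations and a large finite part of $R$ are imposed. We take that part so large that the following hold in $\Pi_0$. First, $R_0$ is trivial. Second, $\alpha(F)$ commutes with $\beta(F)$. Third, for $x=a,b,t$, the element $\alpha(x)\beta(x)$ equals the image of $x$ under
$$F\to G\subset G^+\subset U\to\Pi_0.$$
This is possible because these are finitely many relations, all valid in $\Pi$.

By the second condition, the third holds for every $x\in F$. Hence $\alpha(r)=\beta(r)^{-1}$ in $\Pi_0$ for all $r\in R$, and so the image of $\alpha(R)$ is abelian. Conjugating by $s^{-1}$, the image of $R$ is abelian. By \eqref{eq:perfect}, the image of $\alpha^m(R)$ is trivial. Conjugating by $s^{-m}$, the image of $R$ is trivial. Therefore $\Pi_0=\Pi$.
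\end{proof}

\begin{proof}[Proof of Theorem A]
For (a)$\Rightarrow$(b), put $A_i=0$ for $i>n$ and take the $(n+1)$-skeleton of the complex in Theorem B.

For (b)$\Rightarrow$(c), we may assume that $X$ is a finite simplicial complex of dimension at most $n+1$. It embeds in $\mathbb R^{d+1}$. Let $M$ be the boundary of a smooth regular neighbourhood. By general position, the inclusion of $M$ in the neighbourhood is $(d-n-1)$-connected, and $d-n-1\ge n+1$.

Clearly (c) implies (b). Finally, assume (b) and take $X$ to be a finite simplicial set. The Kan complex $\operatorname{Ex}^\infty X$ is enumerable. For $i\geq 2$, the abelian group $\pi_i(X)$ is generated by the $i$-simplices of this complex whose faces lie at the base point. The relations are the boundaries of the $(i+1)$-simplices all of whose faces are such generators. This presentation is r.e., which proves (a).
\end{proof}

\section{The rational case}\label{sec:rational}

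The main step in the proof of Theorem C is to find a nonzero $\BQ$-vector space with a finite free resolution over an integral group ring. We obtain it from an operator which is nilpotent modulo every prime without being nilpotent. The operator encodes a machine, in the spirit of Grabowski \cite{Gra}. The recursion which controls the machine from an arbitrary starting configuration is due to Hooper \cite{Ho66}; our version resembles that of \cite{COT}.

A \emph{machine} has a finite set $Q$ of states, a finite alphabet $\Sigma$, and finitely many instructions $(q,x_1,x_2)\to(q',u_1,u_2)$, where the $x_l$ are letters and the $u_l$ are words. A \emph{configuration} consists of a state and two words, called the stacks. The instruction applies when the state is $q$ and the top letters are $x_1,x_2$. It replaces these letters by $u_1,u_2$ and changes the state to $q'$. Several instructions may apply, or none. A \emph{run} of length $k$ is a sequence of $k$ successive applications.

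\begin{lem}\label{lem:machine}
There is a machine with the following properties.
\begin{enumerate}
\item For infinitely many $k$ there is a configuration, with both stacks of length at least $k$, from which runs of length $k$ exist and all end in the same configuration.
\item For every prime $p$ there is $k$ such that the number of runs of length $k$ between any two configurations is divisible by $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The alphabet consists of a token and finitely many markers. The machine executes the following recursive procedure $P(S)$. Here $S$ is one of the stacks, $S'$ is the other, and each instance of the procedure has a flag.
\begin{itemize}
\item[1.] Push on $S'$ a marker recording the caller's position in the program and its flag. Set the flag to $0$.
\item[2.] Repeat the following. If the flag is $0$, optionally set it to $1$. If the top of $S$ is not a token, leave the loop. Otherwise call $P(S')$ and then move a token from $S$ to $S'$.
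\item[3.] Stop unless the flag is $1$.
\item[4.] While the top of $S'$ is a token, move it to $S$ and then call $P(S')$.
\item[5.] Pop the marker from $S'$. Stop unless the top of $S'$ is now a token. Resume the caller as recorded in the marker.
\end{itemize}
The state records which stack is $S$, the position in the program and the flag. The optional change is the only choice, and both alternatives take one step.

The \emph{size} of a call is the number of tokens on top of $S$ when it starts. A call of size $n$ makes calls of sizes $0,1,\dots,n-1,n-1,\dots,1,0$. By induction, unless the run stops, it returns after a number $\tau_n$ of steps depending only on $n$, and it restores both stacks. It can return whenever a marker lies below the $n$ tokens and a token lies on top of $S'$. Since $\tau_n\to\infty$ and the stacks can be padded at the bottom, this proves (a).

We claim that for each $n$, every sufficiently long run contains a complete call of size $n$, whatever the initial configuration. If a call of size $\ge n$ starts during the run, then either it or one of its first subcalls has size $n$, and this is completed within a bounded time. So it suffices to bound the length of a run in which all calls that start have size $<n$.

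Such calls take a bounded time. The sizes of the calls made by one instance are strictly monotone within each loop. Hence the instance active at the beginning returns within a bounded time. The same holds for each of the older instances, recorded in the initial stacks, which are then resumed in turn. Let $y_l$ be the number of tokens on top of the stack $S'$ of the $l$-th of these when it is resumed. By line 5, its stack $S$ then has a token on top. When it returns, it has added the $y_l$ tokens to $S$, which is the stack $S'$ of the next instance. Thus $y_{l+1}>y_l$. An instance resumed with $y_l>n$ next makes a call of size at least $n$. So only boundedly many are resumed, and the claim follows.

Take $n=p-1$ and let $k$ be given by the claim. In a run of length $k$, consider the first complete call of size $p-1$. Its flag is set to $1$ at one of $p$ possible moments. Changing that moment affects neither the length, nor the two end configurations, nor which call is the first complete one of size $p-1$. This divides the runs into classes of size $p$ and proves (b).
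\end{proof}

\begin{prop}\label{prop:module}
There are a group $G$ of type F and a nonzero $\BZ G$-module $V$ which is a $\BQ$-vector space and has a finite resolution by finitely generated free $\BZ G$-modules.
\end{prop}

\begin{proof}
Let $H$ be the HNN extension of $\BZ^2$ with two stable letters, which act by $(x,y)\mapsto(x,2y)$ and $(x,y)\mapsto(x+y,y)$. It is of type F. Consider the characters $\chi(x,y)=(-1)^x$ and $\chi'(x,y)=(-1)^{x+y}$ as rank one modules over $\BZ[\frac12]$, and put $I=\Ind_{\BZ^2}^H\chi$. Using the first stable letter, then the invertibility of $2$, and then the second stable letter, we get
$$I\cong\Ind_{\BZ\times2\BZ}^H\chi\cong\Ind_{\BZ^2}^H(\chi\oplus\chi')\cong I\oplus I .$$
Let $Q$ and $\Sigma$ belong to the machine of Lemma \ref{lem:machine}. An isomorphism $I^\Sigma\cong I$ gives endomorphisms $x^+,x^-$ of $I$, for $x\in\Sigma$, which satisfy the Leavitt relations
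$$x^-y^+=\delta_{xy},\qquad\sum_xx^+x^-=1.$$
For a word $u=x_1\cdots x_r$ with top letter $x_1$, put $u^+=x_1^+\cdots x_r^+$.

Let $N=(I\otimes I)^Q$. It is a module over $G_0=H\times H\times\BZ$, where the generator of the last factor acts by $2$. It is torsion-free, and it has a finite resolution by finitely generated free $\BZ G_0$-modules. To see this, tensor two induced Koszul resolutions for $\BZ^2$ with the resolution of $\BZ[\frac12]=\BZ[w^{\pm1}]/(w-2)$.

With $e_{q'q}$ denoting matrix units, define an endomorphism of $N$ by summing over the instructions:
$$\nu=\sum e_{q'q}\otimes u_1^+x_1^-\otimes u_2^+x_2^- .$$
For a configuration $c=(q,v_1,v_2)$, let $\iota_c:I\otimes I\to N$ be the map $v_1^+\otimes v_2^+$ into the $q$-th summand. It is split injective. If both stacks of $c$ have length at least $k$, then $\nu^k\iota_c=\sum\iota_{c'}$, summed over the runs of length $k$ from $c$, with $c'$ the final configuration. The images of these $\iota_c$ span $N$. By Lemma \ref{lem:machine}, $\nu$ is not nilpotent, while for each prime $p$ we have $\nu^kN\subset pN$ for some $k$.

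Let $V$ be the direct limit of $N\xrightarrow{\nu}N\xrightarrow{\nu}\cdots$. It is torsion-free and divisible. It is nonzero, because $N$ is a finitely generated module and $\nu$ is not nilpotent. For $G=G_0\times\langle z\rangle$, there is an exact sequence of $\BZ G$-modules
$$0\to N[z^{\pm1}]\xrightarrow{\ 1-z\nu\ }N[z^{\pm1}]\to V\to0,$$
and a mapping cone gives the required resolution.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $G$ and $V$ be as above, with a resolution of length $\ell$, and fix $k\geq\ell+3$. By the reflection group trick \cite[Chapter 11]{Dav}, every group of type F is a retract of the fundamental group of a closed aspherical smooth manifold. Choose such a manifold $M_0$ for $G$. After multiplying by a torus, we may assume that $d=\dim M_0\ge2(k+\ell)+2$. Put $\pi=\pi_1(M_0)$. Replace $V$ by $\BZ\pi\otimes_GV$, which is again a nonzero $\BQ$-vector space, and let $P_*\to V$ be the induced resolution.

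We first realize $P_*$ by cells. The Borel construction $X_\infty=\wt M_0\times_\pi K(V,k)$ contains $M_0$ as a retract. Since $V$ is rational, the reduced homology of $\wt X_\infty$ below degree $2k$ is $V$, in degree $k$. Attach $k$-cells to $M_0$ according to $P_0\to V=\pi_k(X_\infty,M_0)$. This gives a $k$-connected map $X_0\to X_\infty$. Inductively, let $X_r\to X_\infty$ be $(k+r)$-connected, where $r<\ell$ and $(X_r,M_0)$ realizes $P_{\le r}$ shifted by $k$. The relative Hurewicz theorem identifies $\pi_{k+r+1}(X_\infty,X_r)$ with $\ker(P_r\to P_{r-1})$, where $P_{-1}=V$. So we can attach cells according to $P_{r+1}$. We end with a finite complex $X=X_\ell$ which retracts to $M_0$, such that $C_*(\wt X,\wt M_0)=P_{*-k}$.

By general position, these cells can be attached as handles to $M_0\times[0,1]$, framed by means of the pullback to $X$ of the tangent bundle of $M_0$. This gives a smooth cobordism $(C;M_0,M)$ with $C\simeq X$ relative to $M_0$. The inclusion $M\to C$ is $(d-k-\ell)$-connected. Hence $\pi_1(M)=\pi$ and $\pi_k(M)=V\ne0$.

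Let $p$ be a prime. Multiplication by $p$ is invertible on $V$, so $P_*\otimes\BF_p$ is acyclic. Being a bounded complex of free modules, it is contractible. Therefore both the homology and the cohomology of $(C,M_0)$ vanish with coefficients in any $\BF_p\pi$-module. The vanishing of homology shows that $\wt C$ is $\BF_p$-acyclic. By Poincar\'e--Lefschetz duality, the vanishing of cohomology gives $H_*(\wt C,\wt M;\BF_p)=0$. So $\wt M$ is $\BF_p$-acyclic for every $p$, which means that its reduced integral homology groups are $\BQ$-vector spaces. As $\wt M$ is simply connected, the same is true of its homotopy groups.
\end{proof}

\section{The finitely generated case}\label{sec:fg}

In this last section we prove Theorem D. The point is that countability of $H^*(G,\BZ G)$ implies the condition in Strebel's finiteness criterion \cite{St76}. We use a result of Gray \cite{Gr66}: for a tower of countable abelian groups, $\lim^1$ is uncountable unless the tower is Mittag-Leffler.

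\begin{proof}[Proof of Theorem D]
(a) If $G$ is of type FP, the groups $H^i(G,\BZ G)$ are clearly countable. For the converse, put $\Lambda=\BZ G$ and choose a resolution $C$ of $\BZ$ of finite length by countably generated free $\Lambda$-modules. Write $C$ as an increasing union of subcomplexes $C^k$, each spanned by finitely many basis elements. For every module $A$ there is an exact sequence
$$0\to{\lim}^1H^{i-1}(C^k;A)\to H^i(G,A)\to\lim H^i(C^k;A)\to0 .$$

Take $A=\Lambda$. The towers consist of countable groups, and both their $\lim^1$ and their $\lim$ are countable by hypothesis. So they are Mittag-Leffler. Their stable images form towers of surjections with countable limit. Only finitely many of these surjections can have a nontrivial kernel, since otherwise the limit would be uncountable. Hence the map from the constant tower $H^i(G,\Lambda)$ to $\{H^i(C^k;\Lambda)\}_k$ is a pro-isomorphism.

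This remains true after taking a direct sum of copies indexed by any set $J$. Cohomology of the finite complexes $C^k$ commutes with direct sums. The exact sequence therefore shows that
$$\textstyle\bigoplus_JH^i(G,\Lambda)\longrightarrow H^i\bigl(G,\bigoplus_J\Lambda\bigr)$$
is an isomorphism. Filtering the second variable by degree, and using that $C$ has finite length, we obtain an isomorphism
$$\varinjlim_kH^*\Hom_\Lambda(C,C^k)\cong H^*\Hom_\Lambda(C,C).$$
So the identity of $C$ factors through some $C^k$ up to homotopy. Then $H^*(G,-)$ is a retract of $H^*(C^k;-)$ and commutes with direct limits. By \cite[VIII.4.8 and VIII.6.1]{Br82}, $G$ is of type FP.

(b) By (a) and finite presentability, $BG$ is finitely dominated. As $\chi(S^3)=0$, the product formula for the finiteness obstruction \cite{Ge66} shows that $BG\times S^3$ is homotopy equivalent to a finite complex. Its higher homotopy groups are those of $S^3$, so they are finitely generated. By \cite[Theorem 4.1]{SW}, the existence of such a complex, together with the finite generation of all $H^i(G,\BZ G)$, gives a closed manifold $M$ with fundamental group $G$ and finitely generated homotopy groups.

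The universal cover $\wt M$ is then homotopy equivalent to a finite complex. In a fibration of finitely dominated spaces whose total space satisfies Poincar\'e duality, the base satisfies Poincar\'e duality as well \cite{Go79}. Applied to $\wt M\to M\to BG$, this shows that $G$ is a Poincar\'e duality group.
\end{proof}

\end{document}
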